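\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tPi}{\widetilde{\Pi}^{\circ}}
\newcommand{\Seed}{\Sigma^T_{G^\rho}}
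\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Winding numbers and the classification of relabeled plabic seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Permuting the boundary labels of a reduced plabic graph produces a collection of Pl\"ucker coordinates and a quiver. Fraser and Sherman-Bennett decided when these data give a cluster structure on an open positroid variety, assuming that the trip permutation is that of the variety and that the relabeling obeys an inequality in the circular weak order. We remove both assumptions. The answer is combinatorial and uses a new invariant, a winding number for each interior face of an ordinary plabic graph of the variety. Subject to three elementary necessary conditions, the face labels are algebraically independent exactly when no winding number is zero, and they give a cluster structure exactly when every winding number is $\pm1$. When the two trip permutations agree, it is enough that the number of faces is correct and that the boundary labels generate the frozen group. We also prove that the twist along any necklace reached by noncrossing toggles is a closed embedding.
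\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Grassmannian is stratified by \emph{open positroid varieties} \cite{Pos,KLS}. We write $\tPi_\pi$ for the affine cone over the stratum indexed by a permutation $\pi$ of type $(k,n)$. As in \cite{FSB}, positroids are loopless, plabic graphs are reduced, and frozen variables are inverted. The face labels and dual quiver of a plabic graph with trip permutation $\pi$ form a seed whose cluster algebra is $\C[\tPi_\pi]$. This is due to Scott \cite{Sco} for the top stratum, to Serhiyenko, Sherman-Bennett and Williams \cite{SSW} for Schubert varieties, and to Galashin and Lam \cite{GL} in general.

Fraser and Sherman-Bennett \cite{FSB} found further seeds of Pl\"ucker coordinates. Take a plabic graph $G$ with trip permutation $\mu$, and rename each boundary vertex $i$ as $\rho(i)$, where $\rho\in S_n$. The resulting \emph{relabeled plabic graph} $G^\rho$ has trip permutation $\sigma=\rho\mu\rho^{-1}$. Its target face labels and dual quiver form a candidate seed $\Seed$, and its boundary labels form a \emph{Grassmannlike necklace} $\cI=(I_1,\dots,I_n)$. Their main theorem \cite[Theorem 4.21]{FSB} assumes that
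\begin{equation}\label{eq:hyp}
\sigma=\pi\qquad\text{and}\qquad \pi\rho\leq_\circ\pi,
\end{equation}
where $\leq_\circ$ is the circular weak order. Under \eqref{eq:hyp}, it says that four conditions are equivalent: $\Seed$ gives a cluster structure on $\tPi_\pi$; the graph has $\dim\tPi_\pi$ faces; $\cI$ is weakly separated; and $\tPi_\pi\cong\tPi_\mu$.

Later work has compared the cluster structures obtained in this way. Pressland \cite{Pre} and Casals, Le, Sherman-Bennett and Weng \cite{CLSW} proved that the source and target structures are quasi-equivalent. Wu \cite{Wu} recently proved the same for all the structures satisfying \eqref{eq:hyp}. These results do not say which other relabelings give cluster structures. The theorem of \cite{FSB} does not extend as it stands: without \eqref{eq:hyp}, weak separation is neither necessary nor sufficient, and neither the face count nor an abstract isomorphism is sufficient (Example~\ref{eg:hexagon}).

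We decide the question for every $G$, $\rho$ and $\pi$. Fix any ordinary bipartite plabic graph $H$ with trip permutation $\pi$, with the conventions of Section~\ref{sec:chart}. Call a matching of $H$ \emph{balanced} if it uses exactly $p-1$ edges of each interior face with $2p$ sides. Consider the following conditions.
\begin{itemize}
\item[(C1)] Each $I_t$ is the boundary of a balanced matching $\m_t$ of $H$.
\item[(C2)] The graphs $G$ and $H$ have the same number of faces.
\item[(C3)] The permutations $\sigma$ and $\pi$ have the same orbits on $[n]$.
\end{itemize}
Condition (C1) says exactly that each $\Delta_{I_t}$ is invertible on $\tPi_\pi$, and $\m_t$ is then unique. On an interior face $F$ of $H$, one white and one black vertex are matched by $\m_t$ along edges that are not sides of $F$. When $t$ increases by one, at most one of these two vertices changes. Slide it around $F$ to its new position, in the direction that avoids the other one. After $n$ steps the white vertex has made a whole number $\omega_F$ of clockwise turns. This is the \emph{winding number} of $\cI$ at $F$.

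\begin{maintheorem}\label{thm:A}
Let $\pi$ have type $(k,n)$ and let $G^\rho$ be any relabeled plabic graph of type $(k,n)$.

\textup{(a)} The pair $\Seed$ is a seed in $\C(\tPi_\pi)$, meaning that its variables are a transcendence basis and its frozen variables are units, if and only if \textup{(C1)--(C3)} hold and every $\omega_F$ is nonzero.

\textup{(b)} The following are equivalent.
\begin{enumerate}
\item $\Seed$ is a seed and $\cA(\Seed)=\C[\tPi_\pi]$.
\item Conditions \textup{(C1)--(C3)} hold and every $\omega_F$ equals $\pm1$.
\item The twist along $\cI$ is defined on all of $\tPi_\pi$ and is an isomorphism $\tPi_\pi\to\tPi_\mu$.
\end{enumerate}
When they hold, the variables of $\Seed$ are all positive at a point exactly when the point lies in the positroid cell $\tPi_{\pi,>0}$.
\end{maintheorem}

The problem posed in \cite[Section 3.1]{FSB} is the case $\sigma=\pi$. Here the answer can be stated without winding numbers, and algebraic independence follows from a count of faces. Let $\PP_\pi$ be the group of Laurent monomials in the Pl\"ucker coordinates of the forward Grassmann necklace $\vec\cI_\pi$.

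\begin{maintheorem}\label{thm:B}
Let $G^\rho$ have type $(k,n)$ and trip permutation $\pi$, with $\rho$ arbitrary. Then $\Seed$ gives a cluster structure on $\tPi_\pi$ if and only if $G$ has $\dim\tPi_\pi$ faces and $\Delta_{I_1},\dots,\Delta_{I_n}$ generate $\PP_\pi$.

The second condition is automatic if $\cI$ is reached from $\vec\cI_\pi$ by noncrossing toggles. If $\pi$ is an $n$-cycle, it holds as soon as the $\Delta_{I_t}$ are units.
\end{maintheorem}

The necklaces allowed by \eqref{eq:hyp} are those reached by \emph{aligned} toggles, which are a special kind of noncrossing toggle \cite[Section 4.1]{FSB}. Our last theorem describes the twist when the number of faces is unrestricted.

\begin{maintheorem}\label{thm:C}
If \textup{(C1)} and \textup{(C3)} hold and every $\omega_F$ equals $\pm1$, then the twist $\tPi_\pi\to\tPi_\mu$ is birational onto its image. In particular $G$ has at least $\dim\tPi_\pi$ faces. If $\cI$ is reached from $\vec\cI_\pi$ by noncrossing toggles, then the twist is a closed embedding.
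\end{maintheorem}

We do not know whether the criterion of Theorem~\ref{thm:B} remains sufficient for $\sigma\neq\pi$; Theorem~\ref{thm:A} decides those cases. We make no claim about quasi-equivalence of the new cluster structures.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:background} collects what we use from \cite{FSB} and \cite{MS17}. Section~\ref{sec:winding} constructs the winding numbers. Section~\ref{sec:fibers} contains the main idea: two points with the same twist satisfy one identity for each edge of $H$, and the winding numbers are the coefficients in these identities. Section~\ref{sec:main} deduces the three theorems, apart from one longer argument, which is given in Section~\ref{sec:proofs}.

\section{Background on twists and dimers}\label{sec:background}

Throughout, $X=\tPi_\pi$, $Y=\tPi_\mu$ and $d=\dim X$, and $\cM_\pi$ is the positroid of $\pi$. The varieties $X$ and $Y$ are smooth, irreducible and affine \cite{KLS}. Their points are represented by $k\times n$ matrices modulo $\mathrm{SL}_k$.

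\subsection{Necklaces and their twists}
Put $a_t=\rho(t)$. With indices modulo $n$, the boundary labels of $G^\rho$ satisfy
\[
a_t\in I_t,\qquad I_{t+1}=(I_t\setminus a_t)\cup\sigma(a_t).
\]
Let $\cF$ be the set of all target face labels of $G^\rho$, so that $\rho^{-1}\cF$ is that of $G$. If $m$ is the bounded affine lift of $\mu$, then
\begin{equation}\label{eq:dim}
|\cF|=\dim Y=k(n-k)+1-\ell(m).
\end{equation}
Thus (C2) says that $\dim Y=d$.

Let $D(\cI)$ be the open subset of the cone over the Grassmannian where no $\Delta_{I_t}$ vanishes. For $M\in D(\cI)$ with columns $M_j$, define row vectors $N_t$ by
\[
N_tM_{a_t}=1,\qquad N_tM_j=0\quad(j\in I_t\setminus a_t).
\]
Let $N$ be the $n\times k$ matrix with these rows. Its transpose is the (right) \emph{twist} $\tau_\cI(M)$.

\begin{thm}[{\cite{MS17}; \cite[Theorem 5.4, Lemmas 5.5 and 5.15]{FSB}}]\label{thm:twist}
The twist is a regular map $\tau_\cI\colon D(\cI)\to Y$. Let $\Phi$ be $\tau_\cI$ followed by the Muller--Speyer left twist, which is an automorphism of $Y$. Then
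\begin{equation}\label{eq:Phi}
\Phi^*\Delta_{\rho^{-1}J}=\pm\Delta_J\qquad\text{on $D(\cI)$, for all }J\in\cF .
\end{equation}
\end{thm}

After permuting columns this is a statement about $\mu$ alone, so it does not depend on \eqref{eq:hyp}.

We call $\cI$ a \emph{unit necklace} if all $\Delta_{I_t}$ are invertible on $X$, that is, if $X\subset D(\cI)$. We then also write $\Phi$ for the restriction $X\to Y$. A unit necklace is \emph{generating} if the $\Delta_{I_t}$ generate $\PP_\pi$.

\begin{rmk}[Fixed points]\label{rmk:fixed}
Both sides of each equivalence in our theorems, and the hypotheses of Theorem~\ref{thm:C}, force $\cI\subset\cM_\pi$. A fixed point $a$ of $\pi$ lies in every member of $\cM_\pi$, so it is then fixed by $\sigma$ too, and is a white lollipop of both graphs. Deleting it replaces each $\Delta_I$ by $\Delta_{I\setminus a}$. It changes neither the coordinate rings, nor the seed, nor the winding numbers, and it changes the twist only by signs of columns. The case $k=n$ being trivial, \emph{we assume from now on that $\pi$ has no fixed points}.
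\end{rmk}

\subsection{The dimer chart}\label{sec:chart}
We take $H$ bipartite, with no interior leaves and with white boundary vertices. This can be arranged by the standard moves. Since $H$ is reduced, it has no multiple edges, and each interior face $F$ is bounded by a cycle $\partial F$, say of length $2p_F$. A \emph{matching} $\m$ covers each interior vertex exactly once. Its \emph{boundary} is the set of boundary vertices that it leaves uncovered.

\begin{thm}[{\cite[Section 5, Theorem 7.1, Proposition 7.10]{MS17}}]\label{thm:chart}
The boundary measurement map identifies the torus of edge weights of $H$, modulo gauge transformations of product one, with an open subset $T_H\subset X$. The pullbacks $x_F$ of the target face labels of $H$ under the left twist automorphism of $X$ are a basis of the characters of $T_H$. For boundary faces, the $x_F$ are the inverses of the Pl\"ucker coordinates of $\vec\cI_\pi$. On $T_H$,
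\begin{equation}\label{eq:dimer}
\Delta_I=u\sum_{\m\text{ with boundary }I}\ \prod_{e\in\m}z_e ,
\end{equation}
where $u$ and the edge weights $z_e$ are Laurent monomials in the $x_F$. For an interior face $F$, the exponent of $x_F$ in $u$ is $p_F-1$. Its exponent in $z_e$ is $-1$ if $e\subset\partial F$, and is $0$ otherwise.
\end{thm}

Distinct matchings are distinct characters of $T_H$, so they contribute distinct monomials to \eqref{eq:dimer}. We direct all edges from white to black and regard matchings as $1$-chains. The cycles $\partial F$, taken clockwise, are a basis of the closed chains.

Let $K$ be a Kasteleyn matrix for the weights $z_e$. Its rows are indexed by the black vertices and its columns by all white vertices. The entry $K_{bw}$ is $\pm z_e$ if $e=bw$ is an edge, and is $0$ otherwise. By \cite[Theorem 2]{Spe}, the signs can be chosen so that the minor omitting the boundary columns $I$ is the sum in \eqref{eq:dimer}. Change the signs of alternate boundary columns and pass to the kernel. This gives a matrix $L$ with $k$ rows, and with columns $L_w$ indexed by the white vertices, such that:
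\begin{itemize}
\item the rows of $L$ are a basis of $\ker K$;
\item the boundary columns of $L$ form a matrix $M$ whose maximal minors are \eqref{eq:dimer}.
\end{itemize}
This is a vector-relation configuration in the sense of \cite{AGPR}. One of the minors is a monomial, so $L$ can be taken with entries in the Laurent polynomial ring $\Z[x^{\pm1}]$.

\subsection{Units and the volume form}
Target seeds of ordinary plabic graphs give cluster structures \cite{GL}, \cite[Theorem 4.21]{FSB}, and these cluster algebras equal their upper cluster algebras \cite{MS16}. We recall three well-known consequences. They apply to $Y$ as well.

\begin{lem}\label{lem:cluster}
The ring $\C[X]$ is factorial, and its unit group is $\C^*\times\PP_\pi$. If $y_1,\dots,y_d$ is a target cluster, or its pullback by an automorphism of $X$, then $\bigwedge d\log y_i$ is a regular, nowhere vanishing form on $X$.
\end{lem}

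\begin{proof}
In the coordinates $x_F$, the exchange ratio at $F$ is the character $\pm\partial F$. So the exchange ratios $\hat y_i$ of a plabic seed are independent primitive characters. Let $T$ be the cluster torus of the $y_i$, and let $T_i$ be the tori one mutation away. By \cite[Corollary 1.9]{BFZ}, the union of these tori has the same regular functions as $X$. Its complement therefore has codimension at least two. On each torus the form is the standard volume form up to sign, which proves the last claim.

The set $T_i\setminus T$ is the irreducible hypersurface $\hat y_i=-1$. The function $y_i$ vanishes there to order one, and is invertible on the other tori. So the prime divisors outside $T$ are exactly the divisors of the mutable $y_i$. Hence the class group is trivial, and a unit is a scalar times a monomial in the frozen $y_i$.
\end{proof}

\section{Unit necklaces and winding numbers}\label{sec:winding}

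We identify the invertible Pl\"ucker coordinates, and then follow their matchings around a necklace.

\subsection{Balanced matchings}
Balance is an integral form of the angle condition for isoradial graphs; compare \cite{Gal}. For the factorization of general Pl\"ucker coordinates on $X$, see \cite[Section 8]{MMSV}.

\begin{lem}[Invertible Pl\"ucker coordinates]\label{lem:balanced}
A balanced matching has no alternating cycle, so it is the only matching with its boundary. The coordinate $\Delta_I$ is invertible on $X$ if and only if $I$ is the boundary of a balanced matching, and then $\Delta_I\in\PP_\pi$.
\end{lem}

\begin{proof}
Suppose that a matching $\m$ has an alternating cycle of length $2q$, with $v$ vertices and $s$ edges strictly inside. Sum over the $s-v+1$ enclosed faces. We get $\sum|\m\cap\partial F|=v+q$, whereas $\sum(p_F-1)=(s+q)-(s-v+1)=v+q-1$. So $\m$ is not balanced.

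In the term of $\m$ in \eqref{eq:dimer}, an interior $x_F$ has exponent $p_F-1-|\m\cap\partial F|$. By Lemma~\ref{lem:cluster}, the units of $\C[X]$ are the scalar multiples of monomials in the boundary $x_F$. The second claim follows.
\end{proof}

\subsection{Winding numbers}
Let $\cI$ be a unit necklace, with balanced matchings $\m_t$. Put
\[
\gamma_t=\m_{t+1}-\m_t,\qquad\text{so that}\qquad\sum_t\gamma_t=0 .
\]
There are no alternating cycles, so $\gamma_t$ is a single path from $a_t$ to $\sigma(a_t)$. It is empty if these coincide. For an interior face $F$, the edges of $\m_t\cap\partial F$ miss one white and one black vertex of $\partial F$. We call these two vertices \emph{exposed} at time $t$.

\begin{lem}[One vertex moves at a time]\label{lem:arc}
One of the two vertices of $F$ exposed at time $t$ is not on $\gamma_t$, and stays exposed at time $t+1$. The edges of $\gamma_t$ on $\partial F$, if there are any, form a single arc. This arc joins the old and new positions of the other exposed vertex.
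\end{lem}

\begin{proof}
We may assume $\gamma_t\ne0$. Reverse the edges of $\m_t$. The resulting orientation of $H$ is acyclic by Lemma~\ref{lem:balanced}. Distinct directed paths from $a_t$ to $\sigma(a_t)$ give distinct matchings with boundary $I_{t+1}$, so $\gamma_t$ is the only such path. Both arcs of $\partial F$ between the exposed vertices are directed from the white one to the black one. If $\gamma_t$ contained both vertices, it could be rerouted along either arc, contradicting uniqueness.

So some exposed vertex $v$ is not on $\gamma_t$, and it stays exposed. The edges of $\gamma_t$ on $\partial F$ form a subgraph of the path $\partial F\setminus v$. Its vertices of odd degree are those exposed at exactly one of the times $t$ and $t+1$. This gives the second claim.
\end{proof}

The two ends of the arc have the same color. Regard the arc as a subchain of $\gamma_t$, and call it $\gamma^\circ_{t,F}$ if its ends are white and $\gamma^\bullet_{t,F}$ if they are black. A symbol that names no arc stands for $0$. The arc $\gamma^\circ_{t,F}$ runs from the old position of the white vertex to the new one, so $\sum_t\gamma^\circ_{t,F}$ is closed.

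\begin{defn}[Winding number]
The integer $\omega_F$ is defined by either of the equivalent formulas
\begin{equation}\label{eq:winding}
\sum_t\gamma^\circ_{t,F}=\omega_F\,\partial F,\qquad
\sum_t\gamma^\bullet_{t,F}=-\omega_F\,\partial F .
\end{equation}
We write $\omega^0_F$ for the winding numbers of the forward Grassmann necklace $\vec\cI_\pi$.
\end{defn}

\begin{lem}[Adjacent faces]\label{lem:adjacent}
If interior faces $F$ and $F'$ share an edge $e$ whose endpoints have degree at least three, then $\omega_F=\omega_{F'}$.
\end{lem}

\begin{proof}
Suppose $e$ lies on $\gamma_t$. The arcs of $\gamma_t$ on $\partial F$ and $\partial F'$ have even length, so each continues past an endpoint of $e$. By the degree assumption they cannot continue past the same endpoint. So one arc ends at the white endpoint of $e$, and the other ends at the black endpoint. Thus $\gamma^\circ_{t,F}(e)=\gamma^\bullet_{t,F'}(e)$ for all $t$. Now use \eqref{eq:winding} and $\partial F(e)=-\partial F'(e)$.
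\end{proof}

\begin{example}[A hexagon]\label{eg:hexagon}
Let $\pi=365214$, so that $\cM_\pi$ consists of all triples except $123$, $345$ and $156$. The graph $H$ is a hexagon whose $i$th vertex is joined by a leg to the boundary vertex $i$, and $d=7$. The nine invertible $\Delta_I$ are those where $I$ has one odd element $i$ and omits one even element $j$. The exposed vertices are then $i$ and $j$. The necklaces below all satisfy (C1)--(C3); in each case $\ell(m)=3$.
\[
\begin{array}{c|c|c|c|r}
\cI&\rho&\sigma&\mu&\omega\\\hline
124,\,234,\,346,\,456,\,256,\,126&123456&\pi&\pi&1\\
124,\,146,\,346,\,456,\,256,\,245&213465&\pi&536142&-1\\
124,\,146,\,456,\,346,\,236,\,234&215463&561234&536142&-1\\
124,\,146,\,346,\,236,\,256,\,245&214365&\pi&541632&-2\\
234,\,346,\,146,\,456,\,256,\,245&231465&561234&536142&0
\end{array}
\]
By Theorem~\ref{thm:A}, the second row gives a cluster structure, although $245$ and $346$ are not weakly separated. So does the third, although its trip permutation has type $(4,6)$. The fourth gives a seed but no cluster structure, although $\mu$ is a rotation of $\pi$ and so $Y\cong X$. The fifth gives no seed.

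The last two claims can be checked directly from the relations
\[
\Delta_{245}\Delta_{346}=\Delta_{234}\Delta_{456},\quad
\Delta_{146}\Delta_{256}=\Delta_{456}\Delta_{126},\quad
\Delta_{236}\Delta_{124}=\Delta_{126}\Delta_{234}
\]
on $X$. The fourth necklace generates a subgroup of index two in $\PP_\pi$, and the fifth contains all four terms of the first relation.

Finally, for $\pi=3412$ the unit necklace $(12,23,34,23)$ is weakly separated and has trip permutation $\pi$, but it fails (C2).
\end{example}

\subsection{The orbit condition}

\begin{lem}\label{lem:orbits}
If $\cI$ is a unit necklace, $\dim Y=d$, and $\Phi\colon X\to Y$ is dominant, then \textup{(C3)} holds.
\end{lem}

\begin{proof}
Let $c$ be the number of components of $H$, which is also that of the matroid $\cM_\pi$ \cite[Section 5]{OPS}. Then $H$ has $n+1-c$ boundary faces, so $\PP_\pi$ has rank $n+1-c$. This is also the dimension of a general orbit in $X$ of the torus $(\C^*)^n$ that rescales columns. The same holds for $Y$.

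The twist $X\to Y$ is dominant and generically finite, and it maps torus orbits onto torus orbits. So $\PP_\mu$ and $\PP_\pi$ have the same rank. By \eqref{eq:Phi}, the $\Delta_{I_t}$ generate a subgroup of finite index in $\PP_\pi$. Compare the torus weights of the elements of degree zero in these two groups. We find that the vectors $\mathbf e_{\sigma(a)}-\mathbf e_a$ and the vectors $\mathbf e_{\pi(a)}-\mathbf e_a$ span the same subspace of $\R^n$. This is (C3).
\end{proof}

\section{Fibers of the twist}\label{sec:fibers}

In this section $\cI$ is a unit necklace satisfying (C3). By Remark~\ref{rmk:fixed}, $\sigma$ has no fixed points. The number of faces of $G$ is arbitrary.

\subsection{An identity at each edge}
We work over $\Z[x^{\pm1}]$, with $K$, $L$ and $M$ as in Section~\ref{sec:chart}. Define a function $\phi_t\in\ker K$ on the white vertices by $\phi_t(w)=N_tL_w$. Let $A_t$ be the right inverse of $K$ whose rows indexed by $I_t$ are zero. The columns of $A_{t+1}-A_t$ lie in $\ker K$ and vanish on $I_t\setminus a_t$, so they are multiples of $\phi_t$. Therefore
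\begin{equation}\label{eq:rankone}
A_{t+1}(w,b)-A_t(w,b)=\phi_t(w)\psi_t(b),
\end{equation}
where $\psi_t$ is row $a_t$ of $A_{t+1}$. Summing over $t$, and using that $L$ has rank $k$, gives
\begin{equation}\label{eq:relation}
\sum_t\psi_t(b)N_t=0\qquad\text{for every black vertex }b.
\end{equation}

\begin{lem}[Values along the path]\label{lem:path}
Let $e=bw$ be an edge. Then $K_{bw}\phi_t(w)\psi_t(b)=\gamma_t(e)$. If $e$ is not on $\gamma_t$, one of the Laurent polynomials $\phi_t(w)$, $\psi_t(b)$ is zero. If $e$ is on $\gamma_t$, then $\phi_t(w)$ is a signed monomial. In it, an interior $x_F$ has exponent $1$ if $e$ lies on $\gamma^\bullet_{t,F}$, and exponent $0$ otherwise.
\end{lem}

\begin{proof}
By Cramer's rule, $K_{bw}A_t(w,b)$ is the weighted proportion of the matchings with boundary $I_t$ that contain $e$. (This is the one-edge case of Kenyon's formula \cite{Ken}.) The only such matching is $\m_t$. So the first claim follows from \eqref{eq:rankone}. The second follows because $\Z[x^{\pm1}]$ is a domain.

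We have $\phi_t(a_t)=1$. If $\gamma_t$ passes through $w,b,w'$ in this order, the first claim gives $\phi_t(w')=-\phi_t(w)K_{bw}/K_{bw'}$. So the exponent of $x_F$ in $\phi_t(w)$ is a signed count of the edges of $\partial F$ used before reaching $w$. An edge counts $+1$ if it is traversed from black to white, and $-1$ otherwise. By Lemma~\ref{lem:arc}, this count is $1$ if $w$ lies on $\gamma^\bullet_{t,F}$, and $0$ otherwise. That arc has black ends, so it contains $w$ exactly when it contains $e$.
\end{proof}

\begin{prop}[Edge identity]\label{prop:edge}
Let $x,x'\in T_H$ have the same boundary coordinates, and put $\nu_F=x'_F/x_F$. Suppose that $\lambda_tN_t(x')=N_t(x)h$ for all $t$, where $\lambda_t\in\C^*$ and $h\in\mathrm{GL}_k$. Then for every edge $e$,
\begin{equation}\label{eq:edge}
\sum_t\lambda_t\,\gamma_t(e)\prod_{F\,:\ e\text{ on }\gamma^\bullet_{t,F}}\nu_F=0 .
\end{equation}
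\end{prop}

\begin{proof}
Let $e=bw$. Evaluate \eqref{eq:relation} at $x$, and multiply on the right by $hL_w(x')K_{bw}(x)$. This gives
\[
\sum_t\lambda_t\,K_{bw}(x)\,\psi_t(b)(x)\,\phi_t(w)(x')=0 .
\]
By Lemma~\ref{lem:path}, the terms with $e$ not on $\gamma_t$ vanish. Each other term is $\lambda_t\gamma_t(e)$ times the ratio $\phi_t(w)(x')/\phi_t(w)(x)$, and this ratio is the product in \eqref{eq:edge}.
\end{proof}

\subsection{Two consequences}

\begin{cor}[Recovering the interior coordinates]\label{cor:inj}
Suppose that no $\omega_F$ is zero. If $x,x'\in T_H$ have the same boundary coordinates and $\Phi(x)=\Phi(x')$, then $x=x'$.

Hence $\Phi|_{T_H}$ has finite fibers if the $\Delta_{I_t}$ generate a subgroup of finite index in $\PP_\pi$, and is injective if $\cI$ is generating.
\end{cor}

\begin{proof}
The twists of $x$ and $x'$ agree, so \eqref{eq:edge} holds with all $\lambda_t=1$. If $x\ne x'$, some edge $e$ separates an interior face $F$ with $\nu_F\neq1$ from a face $F'$ with $\nu_{F'}=1$. For this edge, \eqref{eq:edge} reads
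\[
0=\sum_t\gamma_t(e)+(\nu_F-1)\sum_t\gamma^\bullet_{t,F}(e)=\pm(\nu_F-1)\,\omega_F ,
\]
a contradiction. For the second part, the $\Delta_{I_t}$ are constant on fibers of $\Phi$ by \eqref{eq:Phi}, and the boundary coordinates are a basis of $\PP_\pi$.
\end{proof}

For an orbit $O$ of $\pi$, let $\gamma_O=\sum_{a_t\in O}\gamma_t$. By (C3) this chain is closed.

\begin{cor}[The chain of an orbit]\label{cor:orbit}
There are integers $\kappa_{O,F}$, independent of $\cI$, such that
\[
\gamma_O=\sum_{F\text{ interior}}\kappa_{O,F}\,\omega_F\,\partial F .
\]
\end{cor}

\begin{proof}
All terms of $\vec\cI_\pi$ meet $O$ in the same number $r$ of elements. Multiply the columns in $O$ by $s\in\C^*$, and then multiply all Pl\"ucker coordinates by $s^{-r}$. This can be done by rescaling boundary edges and applying a gauge transformation. So it acts on $T_H$ by $x_F\mapsto s^{\kappa_{O,F}}x_F$ for some integers $\kappa_{O,F}$, and it fixes the boundary coordinates. Proposition~\ref{prop:edge} applies, with $\lambda_t=s$ for $a_t\in O$ and $\lambda_t=1$ otherwise. Differentiate \eqref{eq:edge} at $s=1$ and use \eqref{eq:winding}.
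\end{proof}

\section{When the twist is an isomorphism}\label{sec:main}

We first bound the winding numbers by a Jacobian. We then relate them to the frozen group, and finally pass from twists to cluster structures.

\subsection{The Jacobian}
Suppose that $\Seed$ is a seed in $\C(X)$. By \eqref{eq:Phi}, this means that $\cI$ is a unit necklace, $\dim Y=d$, and $\Phi$ is dominant. Put
\[
g=\det\Bigl(x_F\frac{\partial\log\Delta_J}{\partial x_F}\Bigr),
\]
where $J$ runs over $\cF$ and $F$ over all faces of $H$.

\begin{lem}[The Jacobian is constant]\label{lem:jac}
The function $g$ is a nonzero integer, and $\Phi$ is \'etale. If $\Phi$ is birational, then $g=\pm1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cluster}, $\Omega_X=\bigwedge d\log x_F$ and $\Omega_Y=\bigwedge d\log\Delta_{\rho^{-1}J}$ are nowhere vanishing regular forms on $X$ and $Y$. We have $\Phi^*\Omega_Y=g\,\Omega_X$, so $g$ is a Laurent polynomial in the $x_F$. It is nonzero because $\Phi$ is dominant. Each $\Delta_J$ has positive coefficients by \eqref{eq:dimer}, so the entries of the matrix are bounded on the positive orthant. A Laurent polynomial that is bounded there is constant. Thus $g$ is a nonzero constant, and $\Phi$ is \'etale.

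Choose rationally independent real numbers $v_F$ and use them as weights to order monomials. Put $x_F=\exp(sv_F)$ and let $s\to\infty$. Row $J$ tends to the leading exponent of $\Delta_J$. So $g$ is the determinant of these exponents, and they are linearly independent. Consequently every nonzero polynomial in the $\Delta_J$ has its leading exponent in the lattice that they span. If $\Phi$ is birational, each $x_F$ is a ratio of two such polynomials. The lattice is then $\Z^d$, and $g=\pm1$.
\end{proof}

\begin{prop}[Winding numbers and the Jacobian]\label{prop:nec}
Suppose that $\Seed$ is a seed. Then every $\omega_F$ is nonzero, and every prime dividing some $\omega_F$ divides $g$.
\end{prop}

The proof is in Section~\ref{sec:proofs}. Taking $G=H$ and $\rho=\mathrm{id}$, so that $\Phi$ is the identity, we obtain
\begin{equation}\label{eq:std}
\omega^0_F=\pm1\qquad\text{for every interior face }F.
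\end{equation}

\subsection{Generating the frozen group}

\begin{prop}\label{prop:gen}
Let $\cI$ be a unit necklace satisfying \textup{(C3)}.
\begin{enumerate}
\item If no $\omega_F$ is zero, the $\Delta_{I_t}$ generate a subgroup of finite index in $\PP_\pi$.
\item If every $\omega_F$ is $\pm1$, or if $\pi$ is an $n$-cycle, then $\cI$ is generating.
\item Suppose that all vertices on interior faces of $H$ have degree at least three. If $\cI$ is generating and $\sigma=\pi$, then no $\omega_F$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\zeta_a$ and $\zeta_O$ for the chains $\gamma_t$ and $\gamma_O$ of $\vec\cI_\pi$, so that $\zeta_a$ runs from $a$ to $\pi(a)$. As a character of $T_H$, the ratio $\Delta_{I_{t+1}}/\Delta_{I_t}$ is the chain $\gamma_t$. The degree zero part of $\PP_\pi$ is therefore the lattice $\Lambda$ spanned by the $\zeta_a$. The index in question is that of the sublattice $\Lambda'$ spanned by the $\gamma_t$.

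By (C3), $\Lambda$ and $\Lambda'$ have the same image under the boundary map on chains. The kernels are the lattice $Z$ spanned by the $\zeta_O$ and the lattice $Z'\subset Z$ spanned by the $\gamma_O$. So the index is $[Z:Z']$. By Corollary~\ref{cor:orbit} and \eqref{eq:std}, $Z'=WZ$, where $W$ is the operator on closed chains given by
\[
W(\partial F)=\omega_F\,\omega^0_F\,\partial F .
\]
If no $\omega_F$ is zero, then $W$ is injective, which proves (1). If every $\omega_F$ is $\pm1$, then $W^2=1$, so $Z=W^2Z\subset WZ$. If $\pi$ is an $n$-cycle, then $Z$ is spanned by $\sum_a\zeta_a=0$. This proves (2).

For (3), suppose $\omega_F=0$. By Lemma~\ref{lem:adjacent}, every interior face sharing an edge with $F$ also has winding number zero. So all chains in $Z'=Z$ vanish on the edges of $\partial F$. Since $\sigma=\pi$, each difference $\gamma_t-\zeta_{a_t}$ is closed, and so lies in $Z$. Thus $\gamma_t$ and $\zeta_{a_t}$ have the same arc on $\partial F$ for every $t$. It follows that $\omega_F=\omega^0_F$, contradicting \eqref{eq:std}.
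\end{proof}

\subsection{From twists to cluster structures}

\begin{lem}\label{lem:iso}
If $\cI$ is generating and $\Phi\colon X\to Y$ is birational, then $\Phi$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:jac} and Zariski's main theorem, $\Phi$ is an open embedding. Since $X$ is affine, the complement of its image is empty or contains a prime divisor. By Lemma~\ref{lem:cluster}, such a divisor is cut out by some $q\in\C[Y]$, and $\Phi^*q$ is then a unit. As $\cI$ is generating, \eqref{eq:Phi} shows that every unit of $\C[X]$ is the pullback of a unit of $\C[Y]$. So $q$ is a unit, which is absurd.
\end{proof}

It remains to control the signs in \eqref{eq:Phi}. In \cite[Lemma 5.12]{FSB} they are computed using the weak order hypothesis. We use the real topology of $X$ instead.

\begin{prop}[The signs cancel]\label{prop:signs}
Conditions \textup{(1)} and \textup{(3)} of Theorem~\ref{thm:A}\textup{(b)} are equivalent. When they hold, the set $P=\{x\in X:\Delta_J(x)>0\text{ for all }J\in\cF\}$ is the positroid cell $X_{>0}$.
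\end{prop}

\begin{proof}
Assume (1). The field isomorphism $\varphi\colon\C(Y)\to\C(X)$ given by $\Delta_{\rho^{-1}J}\mapsto\Delta_J$ carries $\C[Y]=\cA(\Sigma^T_G)$ onto $\cA(\Seed)=\C[X]$. By \eqref{eq:Phi}, $\Phi^*=\varphi\circ\varepsilon$, where $\varepsilon$ changes the signs of some initial variables. Since $\Phi$ is regular, $\varepsilon(\C[Y])\subset\C[Y]$. Equality holds because $\varepsilon^2=1$. This proves (3).

Assume (3). The functions $y_J=\Phi^*\Delta_{\rho^{-1}J}=\pm\Delta_J$, with the quiver of $G$, form a seed whose cluster algebra is $\C[X]$. Its cluster torus is defined over $\R$. So $P$ lies in $X(\R)$ and is homeomorphic to $\R_{>0}^d$. The cell $X_{>0}$ is contained in $P$ and is open in $X(\R)$. It is also closed in $X(\R)$: the matroid of a totally nonnegative point of $X$ is a positroid with necklace $\vec\cI_\pi$, hence is $\cM_\pi$. Since $P$ is connected, $P=X_{>0}$. In particular, $P$ is closed in $X(\R)$.

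We claim that the seeds $(y_J)$ and $(\Delta_J)$ have the same exchange ratios. Suppose that the ratios at $J$ differ by a sign. The exchange relation for $y_J$ then reads
\[
\Delta_J\,y'=B_1-B_2 ,
\]
where $\pm y'$ is the new cluster variable and $B_1\neq B_2$ are monomials in the other face labels. In the mutated cluster torus, take points where $y'=1$, the other face labels are positive, and $B_1>B_2$. These points lie in $P$. They accumulate at the point of that torus where $y'$ and all the other face labels equal $1$. There $\Delta_J=0$, which contradicts the closedness of $P$.

So the two seeds have equal exchange ratios, and their variables agree up to sign. Both properties persist under mutation. Hence the seeds generate the same algebra, which proves (1).
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) Suppose that $\Seed$ is a seed. Then (C1) holds by Lemma~\ref{lem:balanced}, (C2) by \eqref{eq:dim}, and (C3) by Lemma~\ref{lem:orbits}. No $\omega_F$ is zero, by Proposition~\ref{prop:nec}. Conversely, under these conditions $\Phi|_{T_H}$ has finite fibers, by Proposition~\ref{prop:gen}(1) and Corollary~\ref{cor:inj}. By (C2), $\Phi$ is dominant, so $\Seed$ is a seed.

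(b) Assume (2). Then $\cI$ is generating by Proposition~\ref{prop:gen}(2), and $\Phi|_{T_H}$ is injective by Corollary~\ref{cor:inj}. By (C2), $\Phi$ is birational, and Lemma~\ref{lem:iso} gives (3).

Assume (3). Then $\Seed$ is a seed, so (C1)--(C3) hold by (a). Lemma~\ref{lem:jac} gives $g=\pm1$, and Proposition~\ref{prop:nec} gives $\omega_F=\pm1$. This proves (2). The remaining assertions are Proposition~\ref{prop:signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\Seed$ gives a cluster structure, then $\Phi$ is an isomorphism. So $\dim Y=d$, and $\cI$ is generating by Lemma~\ref{lem:cluster} for $Y$.

For the converse we are free to choose $H$. Contract all vertices of degree two on its interior faces. By Proposition~\ref{prop:gen}(3), no $\omega_F$ is zero. Then $\Phi$ is birational by Corollary~\ref{cor:inj} and the face count. Lemma~\ref{lem:iso} and Proposition~\ref{prop:signs} finish the argument.

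By \cite[Proposition 4.10]{FSB}, each step in a sequence of noncrossing toggles starting at $\vec\cI_\pi$ replaces some $\Delta_{I_t}$ by $\Delta_{I_{t-1}}\Delta_{I_{t+1}}/\Delta_{I_t}$. Toggles preserve the trip permutation, and this replacement preserves the group generated. The statement about $n$-cycles is Proposition~\ref{prop:gen}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion follows from Proposition~\ref{prop:gen}(2) and Corollary~\ref{cor:inj}. For the last one we adapt the proof of \cite[Proposition 5.10]{FSB}, dropping its assumption on the dual necklace.

Let $M\in X$, and write $N^a=N_t$ when $a=a_t$. By \cite[Lemma 4.7]{FSB}, $(I_t\setminus a)\cup j\notin\cM_\pi$ for every $j\notin I_t$ in the cyclic interval $[a,\pi(a))$. Hence
\[
N^aM_j=\delta_{aj}\qquad\text{for all }j\in[a,\pi(a)).
\]
Fix $j$. The set $S_j=\{a:j\in[a,\pi(a))\}$ is a term of the reverse Grassmann necklace, so $\Delta_{S_j}\in\PP_\pi$ by \cite[Corollary 4.16]{FSB}. List $S_j$ in cyclic order, ending at $j$. The matrix $(N^aM_{a'})_{a,a'\in S_j}$ is then unitriangular. By Cramer's rule, $M_j$ is $\pm\Delta_{S_j}(M)$ times the cross product of the $N^a$ with $a\in S_j\setminus j$.

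So every Pl\"ucker coordinate of $M$ is an element of $\PP_\pi$ times an $\mathrm{SL}_k$-invariant polynomial in $N$. The second factor is a polynomial in the Pl\"ucker coordinates of the twist. The first is also pulled back from $Y$, because $\cI$ is generating. Thus $\C[Y]\to\C[X]$ is surjective.
\end{proof}

\section{Proof of Proposition \ref{prop:nec}}\label{sec:proofs}

By Lemma~\ref{lem:orbits}, (C3) holds, so Section~\ref{sec:fibers} applies. Let $\mathbb F$ be a prime field in which $g\neq0$. We must show that $\omega_F\neq0$ in $\mathbb F$. We view all the matrices of Section~\ref{sec:fibers} over the field $\mathbb F(x)$. A \emph{tangent vector} at $M$ is a $k\times n$ matrix $\xi$ over this field.

\subsection{The kernel of the differential of the twist}
Let $R_t$ be the right inverse of $M$ whose rows outside $I_t$ are zero. Row $a_t$ of $R_t$ is $N_t$. The difference $R_{t+1}-R_t$ kills $M_j$ for $j\in I_t\setminus a_t$, so
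\[
R_{t+1}-R_t=C_tN_t .
\]
Here the column vector $C_t\in\ker M$ is supported on $I_t\cup I_{t+1}$, with $C_t(a_t)=-1$ and $C_t(\sigma(a_t))\neq0$. Let $C$ be the $n\times n$ matrix with these columns. Summing over $t$ gives $CN=0$.

By induction on $t-s$, the common kernel of $N_s,\dots,N_t$ is
\begin{equation}\label{eq:kernel}
\operatorname{span}\{M_j: j\in I_s\cap\dots\cap I_{t+1}\}.
\end{equation}
In particular $N$ has rank $k$. The rows $j\notin I_1$ of $C$, together with the columns $t$ at which these $j$ are inserted, form a triangular submatrix with nonzero diagonal. So $C$ has rank at least $n-k$, and $\ker C$ is the column span of $N$.

Write $i\prec j$ if $i\neq j$ and every $I_t$ containing $i$ contains $j$. The element $a_t$ lies in $I_s$ exactly for $m^{-1}(t)<s\leq t$, modulo $n$. So the pairs $i\prec j$ correspond to the inversions of $m$, and there are $\ell(m)$ of them. Let
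\[
\cU=\bigl\{\xi:\ \xi_i\in\operatorname{span}\{M_j:j\succ i\}\text{ for all }i\bigr\},
\qquad\dim\cU=\ell(m).
\]
The derivative of $N_t$ in the direction $\xi$ is $d_\xi N_t=-N_t\xi R_t$. Thus $d_\xi N=0$ if and only if $N_t\xi_i=0$ whenever $i\in I_t$. By \eqref{eq:kernel}, this says $\xi\in\cU$. For $\xi=hM$ with $h\in\mathfrak{gl}_k$, we have $d_\xi N=-Nh$. Since $\ker C$ is the column span of $N$, we conclude that
\begin{equation}\label{eq:R}
\{\xi: C\,d_\xi N=0\}=\mathfrak{gl}_kM\oplus\cU .
\end{equation}

\subsection{A complement to the chart}
Let $\cR=\mathfrak{sl}_kM\oplus\cU$. By \eqref{eq:dim}, its codimension is $kn-(k^2-1)-\ell(m)=d$.

Suppose $i\prec j$. Adding a multiple of column $j$ to column $i$ does not change the twist of a complex point of $D(\cI)$. By \eqref{eq:Phi}, it does not change any $\Delta_J$ with $J\in\cF$. So every $J\in\cF$ that contains $i$ also contains $j$ (see also \cite[Lemma 4.5]{MS17}). It follows that the differentials $d\Delta_J$ vanish on $\cR$, in any characteristic.

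Let $\cT$ be spanned by the $d$ vectors $x_E\,\partial M/\partial x_E$, where $E$ runs over the faces of $H$. In $\Z[x^{\pm1}]$ we have
\[
\det\bigl(x_E\,\partial\Delta_J/\partial x_E\bigr)=g\prod_{J\in\cF}\Delta_J .
\]
Each $\Delta_J$ is a nonempty sum of distinct monomials, so the right side is nonzero over $\mathbb F$. Hence these $d$ vectors are independent and $\cT\cap\cR=0$. The space of all tangent vectors is therefore $\cT\oplus\cR$.

\subsection{A linear form}
Fix an interior face $F$, and let a dot denote the derivation $x_F\,\partial/\partial x_F$. Define
\[
\theta(\xi)=\tr(\xi\,C\dot N)=\sum_t\dot N_t\,\xi\,C_t .
\]
This pairing is modeled on the two-form on braid varieties in \cite{Mel}, but we use no properties of that form.

\emph{The form $\theta$ vanishes on $\cR$.} It vanishes on $\mathfrak{gl}_kM$ because $MC=0$. Let $i\prec j$, and let $\xi$ have $i$th column $M_j$ and all other columns zero. If $C_t(i)\ne0$, then $i\in I_t$ or $i=\sigma(a_t)$. In both cases $j\in I_t$, so $\dot N_tM_j=-N_t\dot M_j$. Therefore
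\[
\theta(\xi)=-\Bigl(\sum_tC_t(i)N_t\Bigr)\dot M_j=0,
\]
because $CN=0$.

\emph{On $\cT$, the form $\theta$ is a multiple of $\omega_F$.} Let a prime denote any of the derivations $x_E\,\partial/\partial x_E$. The row vector $\psi_tK$ is row $a_t$ of $A_{t+1}K$. So it is supported on $I_{t+1}\cup a_t$, and its entry at $a_t$ is $1$. It annihilates the rows of $L$, so $K^{\top}\psi_t^{\top}=-C_t$, extended by zero. Differentiating $LK^\top=0$ now gives $M'C_t=L(K')^\top\psi_t^\top$. Hence
\[
\theta(M')=\sum_{e=bw}K'_{bw}\sum_t\psi_t(b)\,\dot N_tL_w
=\sum_{e=bw}K'_{bw}\sum_t\psi_t(b)\,\dot\phi_t(w).
\]
The second equality uses $\dot\phi_t(w)=\dot N_tL_w+N_t\dot L_w$ and \eqref{eq:relation}. By Lemma~\ref{lem:path}, $K_{bw}\psi_t(b)\dot\phi_t(w)=\gamma^\bullet_{t,F}(e)$. So \eqref{eq:winding} gives
\[
\theta(M')=-\omega_F\sum_{e=bw}\partial F(e)\,\frac{K'_{bw}}{K_{bw}} .
\]

Now suppose that $\omega_F=0$ in $\mathbb F$. Then $\theta$ vanishes on $\cT\oplus\cR$, so $C\dot N=0$. By \eqref{eq:R}, $\dot M\in hM+\cU$ for some $h\in\mathfrak{gl}_k$. The unit $\Delta_{I_1}$ does not involve $x_F$, so $0=\dot\Delta_{I_1}=\tr(h)\Delta_{I_1}$. Thus $\dot M\in\cR$. But $\dot M$ is one of the basis vectors of $\cT$, and $\cT\cap\cR=0$. This contradiction proves Proposition~\ref{prop:nec}. \qed

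\begin{thebibliography}{MMSV}

\bibitem[AGPR]{AGPR} N.~Affolter, M.~Glick, P.~Pylyavskyy and S.~Ramassamy, \emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[CLSW]{CLSW} R.~Casals, I.~Le, M.~Sherman-Bennett and D.~Weng, \emph{Demazure weaves for reduced plabic graphs (with a proof that Muller--Speyer twist is Donaldson--Thomas)}, arXiv:2308.06184.

\bibitem[FSB]{FSB} C.~Fraser and M.~Sherman-Bennett, \emph{Positroid cluster structures from relabeled plabic graphs}, Algebr. Comb. 5 (2022), 469--513; arXiv:2006.10247.

\bibitem[Gal]{Gal} P.~Galashin, \emph{Critical varieties in the Grassmannian}, arXiv:2102.13339.

\bibitem[GL]{GL} P.~Galashin and T.~Lam, \emph{Positroid varieties and cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:1906.03501.

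\bibitem[Ken]{Ken} R.~Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 591--618.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem[Mel]{Mel} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[MMSV]{MMSV} K.~M\'esz\'aros, G.~Musiker, M.~Sherman-Bennett and A.~Vidinas, \emph{Dimer face polynomials in knot theory and cluster algebras}, arXiv:2408.11156.

\bibitem[MS16]{MS16} G.~Muller and D.~Speyer, \emph{Cluster algebras of Grassmannians are locally acyclic}, Proc. Amer. Math. Soc. 144 (2016), 3267--3281.

\bibitem[MS17]{MS17} G.~Muller and D.~Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. 115 (2017), 1014--1071.

\bibitem[OPS]{OPS} S.~Oh, A.~Postnikov and D.~Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015), 721--754.

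\bibitem[Pos]{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Pre]{Pre} M.~Pressland, \emph{Quasi-coincidence of cluster structures on positroid varieties}, arXiv:2307.13369.

\bibitem[Sco]{Sco} J.~Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006), 345--380.

\bibitem[SSW]{SSW} K.~Serhiyenko, M.~Sherman-Bennett and L.~Williams, \emph{Cluster structures in Schubert varieties in the Grassmannian}, Proc. Lond. Math. Soc. 119 (2019), 1694--1744.

\bibitem[Spe]{Spe} D.~Speyer, \emph{Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian}, Electron. J. Combin. 23 (2016); arXiv:1510.03501.

\bibitem[Wu]{Wu} Y.~Wu, \emph{Quasi-equivalence of relabeled positroid cluster structures}, arXiv:2609.30637.

\end{thebibliography}
\end{document}
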